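\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0ex}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ta}{\textup{tree-}\alpha}

\begin{document}
\title{\bf\Large Clustered Coloring and Asymptotic Dimension\\ of Ball Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
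A coloring has clustering $c$ if no monochromatic component has more than $c$ vertices. Planar graphs of bounded degree are 3-colorable with bounded clustering. This paper proves the corresponding result in every dimension: intersection graphs of balls in $\RR^d$ with bounded degree are $(d+1)$-colorable with bounded clustering, which is optimal. Our main theorem says that intersection graphs of balls in $\RR^d$, and more generally of convex bodies with bounded aspect ratio, have asymptotic dimension exactly $d$. This answers a question of Dvo\v{r}\'ak and Norin, who proved the bound $2d+1$. We deduce that every ball packing in $\RR^d$ is $(d+2)$-colorable with clustering depending only on $d$, and that $s+d$ is the optimal number of colors for ball graphs with no $K_{s,t}$ subgraph.
\end{abstract}

\section{Introduction}

A \defn{coloring} of a graph\footnote{Graphs are finite unless stated otherwise. Let $[n]:=\{1,\dots,n\}$. For a vertex or a set of vertices $A$ in a graph $G$, let $N^r[A]$ be the set of vertices at distance at most $r$ from $A$. The graph $G^r$ has vertex-set $V(G)$, and joins distinct vertices at distance at most $r$ in $G$. The \defn{diameter in $G$} of a set of vertices is the maximum distance in $G$ between two of its members.} gives each vertex a color, with no restriction on adjacent vertices. A \defn{monochromatic component} is a component of the subgraph induced by one color class, and the coloring has \defn{clustering} $c$ if no monochromatic component has more than $c$ vertices. For a given graph class, the basic problem is to find the least number of colors for which the clustering can be bounded; see \cite{WoodSurvey} for a survey.

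Esperet and Joret \cite{EJ14} proved that planar graphs of bounded degree are 3-colorable with bounded clustering, answering a question of Kleinberg, Motwani, Raghavan and Venkatasubramanian \cite{KMRV97}. Liu and Wood \cite{LW} extended this to graphs of bounded layered treewidth, with clustering polynomial in the degree; see \cite{DEMWW22} for a better polynomial. Three colors are needed because of the Hex Lemma. In $d$ dimensions, the Hex Lemma \cite{Gale79} says that every $d$-coloring of the grid $[n]^d$ with diagonals has a monochromatic path between opposite faces. This suggests that the number 3 should be read as $d+1$ with $d=2$.

Koebe's theorem \cite{Koebe} says that every planar graph is the tangency graph of a packing of discs. A natural $d$-dimensional counterpart of a planar graph is therefore a \defn{ball graph in $\RR^d$}: the intersection graph of a family of Euclidean balls with arbitrary radii. For ball graphs of bounded degree, the best previous bound that we know of is $2d+2$ colors, which follows from the work of Dvo\v{r}\'ak and Norin \cite{DN}. We show that the Hex Lemma gives the right answer.

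\begin{theorem}\label{Degree}
For all $d,\Delta\in\NN$ there exists $c$ such that every ball graph in $\RR^d$ with maximum degree at most $\Delta$ is $(d+1)$-colorable with clustering $c$.
\end{theorem}

The balls of radius $\sqrt d/2$ centered at the points of $[n]^d$ show that $d$ colors do not suffice. We call their intersection graph the \defn{Hex example}.

Theorem~\ref{Degree} follows from a stronger result that makes no assumption on degrees. A set $A\subseteq V(G)$ is \defn{$(r,D)$-bounded} if each component of $G^r[A]$ has diameter at most $D$ in $G$. The \defn{asymptotic dimension} of a class $\G$ is the least $m$ such that for every $r$ there exists $D$ for which the vertex-set of each graph in $\G$ is a union of $m+1$ sets that are $(r,D)$-bounded. This is Gromov's invariant, in the form used by Bonamy et al.\ \cite{BBEGLPS}, who proved that it is at most 2 for proper minor-closed classes and for classes of bounded layered treewidth. When the degree is bounded, taking $r=1$ gives an $(m+1)$-coloring with bounded clustering.

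Following \cite{DN}, a set $S\subseteq\RR^d$ of positive finite diameter is \defn{$\eta$-round} if for all $x\in S$ and $0<\lambda\leq\diam S$, the set $S\cap B(x,\lambda)$ contains a ball of radius $\eta\lambda$. Here $B(x,\lambda)$ is the closed ball with center $x$ and radius $\lambda$. The choice of norm only affects $\eta$. A convex body is $\eta$-round, where $\eta$ depends only on $d$ and on its aspect ratio \cite{DN}.

Dvo\v{r}\'ak and Norin \cite{DN} proved that intersection graphs of $\eta$-round sets in $\RR^d$ have asymptotic dimension at most $2d+1$. They asked whether the bound can be lowered to $d$, at least for convex bodies of bounded aspect ratio. For convex bodies this is easy when $d=1$, and when $d=2$ it follows from the theorem that string graphs are quasi-isometric to planar graphs \cite{Davies,CCTZ}. Our main result gives a positive answer for all $d$.

\begin{theorem}\label{Main}
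For all $d\in\NN$ and $\eta>0$, the class of intersection graphs of $\eta$-round sets in $\RR^d$ has asymptotic dimension at most $d$. In particular, the class of ball graphs in $\RR^d$ has asymptotic dimension exactly $d$.
\end{theorem}

The lower bound is again given by the Hex example. We now describe four settings in which Theorem~\ref{Main} and its proof give further results.

\paragraph{Ball Packings:} A \defn{ball packing} is a family of closed Euclidean balls with disjoint interiors, and its intersection graph is its \defn{tangency graph}. The Four Color Theorem says that $d+2$ colors properly color every tangency graph when $d=2$. This fails when $d=3$ \cite{Maehara}, and the general upper bound, which comes from the kissing number, is exponential in $d$. The clustered version holds in every dimension.

\begin{theorem}\label{Packing}
For each $d\geq2$ there exists $c$ such that the tangency graph of every ball packing in $\RR^d$ is $(d+2)$-colorable with clustering $c$. The number of colors is optimal for $d\in\{2,3\}$.
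\end{theorem}

\paragraph{\boldmath Excluding $K_{s,t}$:} Bounding the degree is the same as excluding a $K_{1,t}$ subgraph. Liu and Wood \cite{LW1} proved that graphs of bounded layered treewidth with no $K_{s,t}$ subgraph are $(s+2)$-colorable with bounded clustering. We prove the $d$-dimensional analogue. The \defn{ply} of a family of sets is the maximum number of its members with a common point.

\begin{theorem}\label{Kst}
For all $d,q,s,t\in\NN$ and $\eta>0$ there exists $c$ with the following property. Let $G$ be a subgraph of the intersection graph of a family of $\eta$-round sets in $\RR^d$ with ply at most $q$. If $G$ has no $K_{s,t}$ subgraph, then $G$ is $(s+d)$-colorable with clustering $c$. For all $s$ and $d$, and for sufficiently large $q$ and $t$, the number of colors is optimal, even for ball graphs.
\end{theorem}

If $G$ is the intersection graph itself, then the ply is automatically less than $s+t$. Allowing subgraphs is useful too. The $k$-nearest-neighbor graph of a finite subset of $\RR^d$ has degree $O_d(k)$, and is a subgraph of the intersection graph of a family of balls with ply $O_d(k)$ \cite{MTTV}. So Theorem~\ref{Kst} with $s=1$ gives:

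\begin{corollary}
For all $d,k\in\NN$ there exists $c$ such that every $k$-nearest-neighbor graph in $\RR^d$ is $(d+1)$-colorable with clustering $c$.
\end{corollary}

\paragraph{Sphere Graphs:} A \defn{sphere graph in $\RR^d$} is the intersection graph of the boundary spheres of a family of Euclidean balls, so strictly nested spheres are non-adjacent. Davies, Georgakopoulos, Hatzel and McCarty \cite{DGHM} proved that these graphs have asymptotic dimension at most $2d+2$.

\begin{theorem}\label{Spheres}
For $d\geq2$, the class of sphere graphs in $\RR^d$ has asymptotic dimension exactly $d$.
\end{theorem}

\paragraph{Space-Filling Systems:} A metric space $X$ has \defn{Assouad--Nagata dimension} at most $n$ if there exists $\kappa\geq 1$ such that for every $\lambda>0$, the space $X$ is covered by $n+1$ families, each consisting of sets of diameter at most $\kappa\lambda$ at pairwise distance greater than $\lambda$. A family of non-empty bounded subsets of $X$ is \defn{$f$-space-filling} if each ball of radius $C\lambda$ meets at most $f(C)$ pairwise disjoint members of diameter at least $\lambda$. Dvo\v{r}\'ak and Norin proved the bound $2n+1$ in this generality, and asked whether $n$ is enough here as well. The answer is $n+1$.

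\begin{theorem}\label{Filling}
If $X$ has Assouad--Nagata dimension at most $n$, then for every $f$, the class of intersection graphs of $f$-space-filling families in $X$ has asymptotic dimension at most $n+1$. This is optimal for every $n\in\NN$.
\end{theorem}

Section~\ref{Proof} proves Theorems~\ref{Main} and~\ref{Filling}. Section~\ref{Applications} proves Theorems~\ref{Packing}, \ref{Kst} and~\ref{Spheres}.

\section{The Proof}\label{Proof}

A \defn{tree-decomposition} of $G$ consists of a tree $T$ and \defn{bags} $X_x\subseteq V(G)$ for $x\in V(T)$, such that each edge lies within a bag, and the bags containing any given vertex are indexed by a non-empty subtree. The \defn{tree-independence number} $\ta(G)$ is the least $w$ such that $G$ has a tree-decomposition in which no bag contains $w+1$ pairwise non-adjacent vertices.

The idea of the proof is as follows. Dvo\v{r}\'ak and Norin split each odd power of the graph into $d+1$ tree-like parts, and spend two colors on each part. We first show that $k$ tree-like parts can share $k+1$ colors, and that one further part with bounded components costs nothing. For $k=2$, this is how three colors arise for layered treewidth. We then use roundness to get by with $d$ tree-like parts. At each scale, $d$ families of well-separated sets cover all of $\RR^d$ except for the neighborhoods of some isolated points. Each such point is placed either inside a large set or far from all large sets. This prevents the uncovered vertices at different scales from linking up.

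\subsection{Tools}

\begin{lemma}[\cite{DN}]\label{Dominated}
For every $w$ there exists $D$ such that if $G$ has a tree-decomposition in which each bag induces a subgraph with a dominating set of size at most $w$, then $V(G)$ is a union of two $(1,D)$-bounded sets.
\end{lemma}

Let $\mathcal T_w$ be the class of graphs having a tree-decomposition in which each bag $X_x$ has a subset $Z_x$ with $|Z_x|\leq w$ and $X_x\subseteq N^2[Z_x]$. For such a graph $G$ and $R\in\NN$, the sets $N^R[X_x]$ are the bags of a tree-decomposition of $G^{2R+1}$, and $Z_x$ dominates $N^R[X_x]$ in $G^{2R+1}$. So $\mathcal T_w$ has asymptotic dimension at most 1 by Lemma~\ref{Dominated}.

The next lemma is a standard trick of Kolmogorov and Ostrand; see \cite{BDLM}.

\begin{lemma}\label{Ostrand}
Let $\G$ have asymptotic dimension at most $m$. For all $M\geq m+1$ and $r\in\NN$ there exists $D$ such that every $G\in\G$ has $(r,D)$-bounded sets $A_1,\dots,A_M$ with each vertex in at least $M-m$ of them.
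\end{lemma}

\begin{proof}
We use induction on $M$. The case $M=m+1$ is the definition. Given suitable $(3r,D)$-bounded sets $A_1,\dots,A_M$, let $A_i':=N^r[A_i]$, which is $(r,D+2r)$-bounded. Let $A'_{M+1}$ be the set of vertices in exactly $M-m$ of $A'_1,\dots,A'_M$. Each vertex is now in at least $M+1-m$ sets. For $v\in A'_{M+1}$, the non-empty set $I(v):=\{i\in[M]:v\in A_i\}$ equals $\{i\in[M]:v\in A'_i\}$. Hence $I(u)=I(v)$ whenever $u,v\in A'_{M+1}$ are at distance at most $r$. So each component of $G^r[A'_{M+1}]$ lies in some $A_i$, and $A'_{M+1}$ is $(r,D)$-bounded.
\end{proof}

\subsection{Sharing Colors Between Tree-Like Parts}

The following lemma colors the parts one at a time. Adding edges to record the monochromatic components built so far is the method of Liu and Wood \cite{LW}, and the count of excluded colors is in the spirit of the Hurewicz-type theorem of \cite{BDLM}. No layering is assumed here. In its place, color $c$ is withheld at distance exactly $c$ from each part that is still uncolored.

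\begin{lemma}\label{Share}
For all $k,w\in\NN$ there exists $D$ with the following property. Let $G$ be a graph, and let $P_1,\dots,P_{k+1}$ be a partition of $V(G)$ into possibly empty sets. Suppose that $\ta(G^{2k+1}[P_i])\leq w$ for each $i\in[k]$, and that $P_{k+1}$ is $(1,w)$-bounded. Then $V(G)$ is a union of $k+1$ sets that are $(1,D)$-bounded.
\end{lemma}

\begin{proof}
Say that a color $c\in[k+1]$ is \defn{blocked} at $v\in P_i$ if $\dist_G(v,P_j)=c$ for some $j<i$. At most $i-1$ colors are blocked at $v$. We color $P_{k+1},P_k,\dots,P_1$ in this order, never using a blocked color. We ensure that each monochromatic component of $G[P_i\cup\dots\cup P_{k+1}]$ has diameter at most $D_i$ in $G$, where $D_i$ depends only on $k$ and $w$. To start, give each vertex of $P_{k+1}$ any unblocked color, and let $D_{k+1}:=w$.

Suppose that $P_{i+1},\dots,P_{k+1}$ are colored. Let $\mathcal C$ be the set of monochromatic components of $G[P_{i+1}\cup\dots\cup P_{k+1}]$ that have a neighbor in $P_i$. Consider $C\in\mathcal C$, of color $c$. It is connected, has a vertex at distance 1 from $P_i$, and has no vertex at distance $c$ from $P_i$. So every vertex of $C$ is at distance at most $c-1\leq k$ from $P_i$.

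Let $F:=G^{2k+1}[P_i]$ and $T_C:=P_i\cap N^k[V(C)]$. For each $x\in V(C)$ the set $P_i\cap N^k[x]$ is a non-empty clique in $F$, and for each edge $xy$ of $C$ the set $P_i\cap N^k[\{x,y\}]$ is a clique in $F$. Hence $F[T_C]$ is connected.

Let $H$ be obtained from $F$ by making $T_C$ a clique for every $C\in\mathcal C$. The ends of each edge of $H$ are at distance at most $D_{i+1}+2k+1$ in $G$. Take a tree-decomposition $(X_x)$ witnessing $\ta(F)\leq w$, and let $X'_x$ be the union of $X_x$ and all the sets $T_C$ that meet $X_x$. Since each $F[T_C]$ is connected, $(X'_x)$ is a tree-decomposition of $H$. A maximal independent set of $F[X_x]$ has size at most $w$, and each vertex of $X'_x$ is within distance 2 of it in $H$. Thus $H\in\mathcal T_w$.

By Lemma~\ref{Ostrand}, there are sets $A_1,\dots,A_{k+1}\subseteq P_i$ that are $(1,D')$-bounded in $H$, with each vertex of $P_i$ in at least $k$ of them, where $D'$ depends only on $k$ and $w$. At most $k-1$ colors are blocked at $v\in P_i$. So we can give $v$ an unblocked color $c$ with $v\in A_c$.

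Let $K$ be a monochromatic component of $G[P_i\cup\dots\cup P_{k+1}]$ that meets $P_i$, and let $c$ be its color. On any path in $K$, two successive vertices of $P_i$ are adjacent in $G$ or have neighbors in the same member of $\mathcal C$. In both cases they are adjacent in $H$. So $V(K)\cap P_i$ lies in one component of $H[A_c]$. Every other vertex of $K$ is within distance $D_{i+1}+1$ of $V(K)\cap P_i$ in $G$. Hence we may take
\[D_i:=D'(D_{i+1}+2k+1)+2(D_{i+1}+1).\]
The lemma follows with $D:=D_1$.
\end{proof}

\begin{corollary}\label{Criterion}
Let $\G$ be a graph class and let $k\in\NN$. Suppose that for every odd $r\geq3$ there exists $w$ such that each $G\in\G$ has a vertex-partition $P_1,\dots,P_{k+1}$ with $\ta(G^r[P_i])\leq w$ for $i\in[k]$, in which $P_{k+1}$ is $(r,w)$-bounded. Then $\G$ has asymptotic dimension at most $k$.
\end{corollary}

\begin{proof}
Given an odd $r_0$, take the partition for $r=(2k+1)r_0$ and apply Lemma~\ref{Share} to $G^{r_0}$. The resulting sets are $(r_0,r_0D)$-bounded in $G$.
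\end{proof}

\subsection{From Geometry to Tree-Decompositions}\label{Geometry}

This subsection adapts arguments from \cite{DN} to the form that we need. Let $G$ be a graph and let $X$ be a metric space. Suppose that each vertex $v$ is assigned a non-empty bounded set $S_v\subseteq X$, with diameter $\delta(v)$, and that adjacent vertices have intersecting sets. We assume that for some function $f$, and for all $x\in X$ and $C,\lambda>0$:
\begin{enumerate}[label=(F)]
\item\label{F} an independent set of $G$ contains at most $f(C)$ vertices $v$ such that $\delta(v)\geq\lambda$ and $S_v$ meets $B(x,C\lambda)$.
\end{enumerate}
Fix an odd integer $r=2R+1\geq3$. For each vertex $v$, choose a point $x_v\in S_v$, and let
\[U_v:=\bigcup_{u\in N^R[v]}S_u\qquad\text{and}\qquad\sigma(v):=\max_{u\in N^R[v]}\delta(u).\]
These have the following properties:
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $U_v\subseteq B(x_v,(R+1)\sigma(v))$;
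\item\label{U2} if $uv\in E(G^r)$ then $U_u\cap U_v\neq\emptyset$;
\item\label{U3} an independent set of $G^r$ contains at most $f(C+2R)$ vertices $v$ such that $\sigma(v)\geq\lambda$ and $U_v$ meets $B(x,C\lambda)$.
\end{enumerate}
The first two are immediate. For a vertex $v$ as in \ref{U3}, there is a walk of length at most $2R$ in $G[N^R[v]]$ from a vertex whose set meets $B(x,C\lambda)$ to a vertex whose set has diameter at least $\lambda$. Let $v'$ be the first vertex of this walk with $\delta(v')\geq\lambda$. Then $S_{v'}$ meets $B(x,(C+2R)\lambda)$. As $v$ ranges over an independent set of $G^r$, the vertices $v'$ are distinct and non-adjacent in $G$. So \ref{U3} follows from \ref{F}.

\begin{lemma}\label{Confine}
Let $(\ell_j:j\in\ZZ)$ be positive numbers with $\ell_j\geq3\ell_{j-1}$, and let $C>0$. For each $j$, let $\Y_j$ be a family of subsets of $X$ with diameter at most $\ell_j$, at pairwise distance greater than $3\ell_{j-1}$. Let $P\subseteq V(G)$. Suppose that each $v\in P$ is assigned a level $j$ such that $\sigma(v)\geq\ell_j/C$ and $U_v$ is contained in a member of $\Y_j$. Then $\ta(G^r[P])\leq f(3C+2R)$.
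\end{lemma}

\begin{proof}
Let $F:=G^r[P]$. For $K\subseteq P$, let $U_K:=\bigcup_{v\in K}U_v$. We show by induction on $|K|$ that if $F[K]$ is connected and its highest level is $j$, then $\diam U_K\leq3\ell_j$. Let $K_0$ be the set of vertices of $K$ with level $j$. By induction, $\diam U_{K'}\leq3\ell_{j-1}$ for each component $K'$ of $F[K\setminus K_0]$. By \ref{U2}, if $u,v\in K_0$ are adjacent in $F$ or have neighbors in the same $K'$, then $U_u$ and $U_v$ are at distance at most $3\ell_{j-1}$. So $U_{K_0}$ lies in a single member of $\Y_j$. Each $U_{K'}$ meets this member, and thus $\diam U_K\leq\ell_j+6\ell_{j-1}\leq3\ell_j$.

Now build a tree-decomposition of $F$ recursively, starting from its components. For the current connected set $K$, choose $v\in K$ maximizing $\sigma(v)$, and create a node with bag $\{v\}\cup N_F(K)$, where $N_F(K)$ is the set of vertices outside $K$ with a neighbor in $K$. Its children are the nodes created for the components of $F[K]-v$. Finally, join the resulting trees arbitrarily.

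Each $u\in N_F(K)$ was chosen at an ancestor of this node, so $\sigma(u)\geq\sigma(v)$. Also, $U_u$ meets $U_K$ by \ref{U2}, and $U_K\subseteq B(x_v,3C\sigma(v))$ by the first paragraph. The result follows from \ref{U3} with $\lambda=\sigma(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Filling}]
Condition \ref{F} holds by definition. If $\sigma(v)=0$ then the component containing $v$ is complete and can be ignored. Let $\kappa$ be as in the definition of Assouad--Nagata dimension. Let $\Lambda:=6(\kappa+1)$, $\ell_j:=\Lambda^j$ and $\lambda_j:=6\ell_{j-1}$. Take the $n+1$ families covering $X$ at scale $\lambda_j$, and replace each member by its $(\lambda_j/4)$-neighborhood. Each new family consists of sets with diameter at most $\ell_j$, at pairwise distance greater than $3\ell_{j-1}$.

Let the level of $v$ be the least $j$ with $(R+1)\sigma(v)\leq\lambda_j/4$. Then $\sigma(v)\geq\ell_j/C$, where $C:=4(R+1)(\kappa+1)\Lambda$. By \ref{U1}, $U_v$ lies in a member of the $i$-th family at level $j$ for some $i\in[n+1]$. Put $v$ in $P_i$ for one such $i$, and let $P_{n+2}:=\emptyset$. Lemma~\ref{Confine} and Corollary~\ref{Criterion} give the bound $n+1$.

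For optimality, let $X:=\RR^n\times\{2^j:j\in\ZZ\}$ with the maximum norm. At scale $\lambda$, group the heights that are at most $2\lambda$ into one set, and leave the other heights as singletons. These sets are more than $\lambda$ apart, and multiplying them by a cover of $\RR^n$ shows that $X$ has Assouad--Nagata dimension at most $n$. For each closed dyadic cube $Q\subseteq\RR^n$ of side $2^j$, take the set $Q\times\{2^{j-1},2^j\}$. These sets have the same diameters and the same intersection graph as the boxes $Q\times[2^{j-1},2^j]$ that contain them. The boxes are uniformly round in $\RR^{n+1}$, so the family is space-filling. They form the standard binary tiling of hyperbolic space $\mathbb H^{n+1}$. Hence the infinite intersection graph is quasi-isometric to $\mathbb H^{n+1}$, and has asymptotic dimension $n+1$. By compactness, the class of its finite induced subgraphs has asymptotic dimension at least $n+1$.
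\end{proof}

\subsection{Saving One Dimension}

In this subsection $\RR^d$ has the maximum norm $\|\cdot\|$, and $\gamma:=1/(6d+6)$. The next lemma uses radial projection, as in the Federer--Fleming deformation argument.

\begin{lemma}\label{Punctured}
Tile $\RR^d$ by the closed cubes of the grid $L\ZZ^d$. For each cube $Q$, let $p_Q$ be a point within distance $L/4$ of its center. Let $h(x):=\min_Q\|x-p_Q\|$. Then $\{x:h(x)>0\}$ is covered by $d$ families of sets with diameter at most $3L$, such that
\[\|x-y\|\geq\gamma\max\{h(x),h(y)\}\]
whenever $x$ and $y$ are in distinct members of the same family.
\end{lemma}

\begin{proof}
On $Q\setminus\{p_Q\}$, let $\varphi$ be the radial projection from $p_Q$ to the boundary of $Q$. These maps agree on shared faces, and $\|\varphi(x)-x\|\leq L$. We have $\varphi(p_Q+z)=p_Q+z/g(z)$, where $g$ is the gauge of the box $Q-p_Q$. The distance from $p_Q$ to each facet of $Q$ is between $L/4$ and $3L/4$. So $g(z)\geq4\|z\|/(3L)$ and $|g(z)-g(z')|\leq4\|z-z'\|/L$. Therefore
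\begin{equation}\label{Lipschitz}
\Big\|\frac z{g(z)}-\frac{z'}{g(z')}\Big\|
\leq\frac{\|z-z'\|}{g(z)}+\frac{\|z'\|}{g(z')}\cdot\frac{|g(z)-g(z')|}{g(z)}
\leq\frac{3L\|z-z'\|}{\|z\|}.
\end{equation}

For $i\in[d]$, let $W_i$ be the set of points all of whose coordinates are at distance at least $\frac L{2d+2}$ from $\frac{iL}{d+1}+L\ZZ$. Then $W_i$ is a union of cubes with diameter at most $L$, at pairwise distance at least $\frac L{d+1}$. Each coordinate of a point excludes it from at most one of $W_1,\dots,W_d$, and a coordinate in $L\ZZ$ excludes it from none. Every point $\varphi(x)$ has a coordinate in $L\ZZ$, and so lies in some $W_i$. Let the $i$-th family consist of the preimages under $\varphi$ of the cubes of $W_i$. These have diameter at most $3L$.

Suppose that $\|x-y\|<\gamma h(x)$. The segment $xy$ stays at distance at least $h(x)/2$ from every $p_Q$. Split it into segments that each lie in one cube, and apply \eqref{Lipschitz} to each. This gives $\|\varphi(x)-\varphi(y)\|\leq6L\|x-y\|/h(x)<\frac L{d+1}$. So $x$ and $y$ are not in distinct members of one family.
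\end{proof}

We treat two kinds of graph together. Fix $q,\Delta\in\NN$ and $\eta\in(0,1]$. Let $(S_v:v\in V(G))$ be $\eta$-round sets in $\RR^d$ such that either:
\begin{enumerate}[label=(\Roman*)]
\item\label{I} $G$ is the intersection graph of these sets, or
\item\label{II} the sets have ply at most $q$, and $G$ is a subgraph of their intersection graph with maximum degree at most $\Delta$.
\end{enumerate}
If $\delta(v)\geq\lambda$ and $S_v$ meets $B(x,C\lambda)$, then $S_v\cap B(x,(C+1)\lambda)$ contains a ball of radius $\eta\lambda$. Comparing volumes shows that \ref{F} holds with
\begin{equation}\label{Volume}
f(C):=q\big((C+1)/\eta\big)^d.
\end{equation}
When the ply is at most $q$, this bounds the total number of such vertices $v$. We keep the notation of Section~\ref{Geometry}, and let
\[\theta:=\frac{\gamma}{8(R+1)}.\]
Say that a ball $B(p,\rho)$ is \defn{quiet} if at least one of the following holds:
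\begin{enumerate}[label=(\alph*)]
\item\label{a} $\sigma(v)\geq\theta\rho$ for every $v$ with $x_v\in B(p,\rho)$;
\item\label{b} $\sigma(u)<\theta\rho$ for every $v$ with $x_v\in B(p,\rho)$ and every $u\in N^r[v]$.
\end{enumerate}

\begin{lemma}\label{Quiet}
There exists $a\in(0,1)$, depending only on $d,\eta,q,\Delta,r$, such that every ball $B(o,L/4)$ contains a quiet ball of radius at least $aL$.
\end{lemma}

\begin{proof}
We first give a sufficient condition for \ref{b}. Let $B(p,\rho)\subseteq B(y,\lambda)$ and $I\subseteq V(G)$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\delta(z)<\theta\rho$ for every $z\notin I$ such that $S_z$ meets $B(y,2\lambda)$, and
\item $x_v\notin B(p,\rho)$ for every $v\in N^{r+R}[I]$.
\end{enumerate}
Consider a path $v_0,\dots,v_m$ with $m\leq r+R$ and $x_{v_0}\in B(p,\rho)$. By (ii), it avoids $I$. Since $(r+R)\theta\leq1$, induction on $i$ and (i) show that $S_{v_i}$ meets $B(y,\lambda+i\theta\rho)\subseteq B(y,2\lambda)$ and that $\delta(v_i)<\theta\rho$. So \ref{b} holds.

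In case \ref{I}, let $\lambda:=L/12$. If no set $S_z$ with $\delta(z)\geq\theta\lambda$ meets $B(o,2\lambda)$, then $B(o,\lambda)$ satisfies \ref{b}, by the above with $I=\emptyset$. Otherwise, for such a $z$, the set $S_z\cap B(o,3\lambda)$ contains a ball $B(p,\rho)$ with $\rho=\eta\theta\lambda$. Every $v$ with $x_v\in B(p,\rho)$ is equal or adjacent to $z$. So $\sigma(v)\geq\theta\lambda\geq\theta\rho$, and \ref{a} holds.

In case \ref{II}, let $n:=q(\Delta+1)^{r+R}$ and $\theta':=\theta/(2n+2)$. We maintain a ball $B(y,3\lambda)\subseteq B(o,L/4)$ and a set $I$ of vertices whose sets all contain this ball. Start with $y=o$, $\lambda=L/12$ and $I=\emptyset$. Suppose that for some $z\notin I$ with $\delta(z)\geq\theta'\lambda$, the set $S_z$ meets $B(y,2\lambda)$. Then replace the current ball by a ball of radius $\eta\theta'\lambda$ inside $S_z\cap B(y,3\lambda)$, and add $z$ to $I$. Since the ply is at most $q$, this process stops after at most $q$ steps.

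At that point, let $\rho:=\lambda/(2n+2)$, so that $\theta\rho=\theta'\lambda$ and (i) holds. The ball $B(y,\lambda)$ contains $n+1$ pairwise disjoint balls of radius $\rho$. Since $|N^{r+R}[I]|\leq n$, one of them satisfies (ii), and so is quiet. Finally, $\rho\geq(\eta\theta'/3)^qL/(24n+24)$.
\end{proof}

We now prove Theorem~\ref{Main}, together with the variant needed in Section~\ref{Applications}.

\begin{theorem}\label{Both}
For fixed $d,\eta,q,\Delta$, the class of graphs satisfying \ref{I} or \ref{II} has asymptotic dimension at most $d$.
\end{theorem}

\begin{proof}
We verify the hypothesis of Corollary~\ref{Criterion} with $k=d$. Fix $r=2R+1$, and let $a$ be given by Lemma~\ref{Quiet}. Define
\[\Lambda:=\frac{49}{\gamma a},\qquad C:=\frac\Lambda{\theta a},\qquad L_j:=\Lambda^j\quad(j\in\ZZ).\]
For each $j$ and each cube $Q$ of the grid $L_j\ZZ^d$, with center $o$, choose a quiet ball $B(p_Q,\rho_Q)\subseteq B(o,L_j/4)$ with $\rho_Q\geq aL_j$. Apply Lemma~\ref{Punctured} to these points $p_Q$. This gives a function $h_j\leq L_j$ and $d$ families at level $j$. Say that a vertex $v$ is \defn{caught at level $j$} if
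\[h_j(x_v)\geq aL_j/2\qquad\text{and}\qquad L_j/C\leq\sigma(v)\leq2\theta h_j(x_v).\]
If $v$ is caught at some level, then fix one such level $j$, choose $i\in[d]$ such that the $i$-th family at level $j$ covers $x_v$, and put $v$ in $P_i$. Let $P_{d+1}$ be the set of vertices that are caught at no level.

Fix $i\in[d]$. For each member $Y$ of the $i$-th family at level $j$, let $Y^+$ be the union of the balls $B(x,\gamma h_j(x)/4)$ over all $x\in Y$ with $h_j(x)\geq aL_j/2$. These sets have diameter at most $4L_j$. By Lemma~\ref{Punctured}, they are at pairwise distance at least $\gamma aL_j/4>12L_{j-1}$. If $v$ is caught at level $j$ and $x_v\in Y$, then $U_v\subseteq Y^+$ by \ref{U1}, since $2(R+1)\theta=\gamma/4$. Lemma~\ref{Confine}, with $\ell_j=4L_j$ and with $4C$ in place of $C$, gives
\[\ta(G^r[P_i])\leq f(12C+2R).\]

Now let $K$ be the vertex-set of a component of $G^r[P_{d+1}]$. Choose $v\in K$ minimizing $\sigma(v)$, and let $j$ be the least integer with $\sigma(v)<\theta aL_j$. Then
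\begin{equation}\label{Lower}
\sigma(u)\geq\theta aL_{j-1}=L_j/C\qquad\text{for every }u\in K.
\end{equation}
Since $v$ is not caught at level $j$, we have $h_j(x_v)<aL_j/2$. So $\|x_v-p\|<\rho/2$ for one of the quiet balls $B(p,\rho)$ chosen at level $j$. Since $\sigma(v)<\theta\rho$, this ball fails \ref{a}, and thus satisfies \ref{b}.

We claim that $\|x_u-p\|<\rho/2$ for every $u\in K$. Suppose that this holds for $u$, and let $u'\in K$ be adjacent to $u$ in $G^r$. By \ref{b}, both $\sigma(u)$ and $\sigma(u')$ are less than $\theta\rho$. By \ref{U1} and \ref{U2}, $\|x_u-x_{u'}\|\leq2(R+1)\theta\rho\leq\rho/2$. So $\|x_{u'}-p\|<\rho\leq L_j/4$. The points $p_Q$ at level $j$ are at least $L_j/2$ apart, so $h_j(x_{u'})=\|x_{u'}-p\|$. If this is at least $\rho/2$, then $h_j(x_{u'})\geq aL_j/2$ and $\sigma(u')<2\theta h_j(x_{u'})$. With \eqref{Lower}, this says that $u'$ is caught at level $j$, which is a contradiction. The claim follows since $G^r[K]$ is connected.

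By the claim, $U_u$ meets $B(p,L_j)$ for each $u\in K$. By \eqref{Lower} and \ref{U3}, the connected graph $G^r[K]$ has independence number at most $f(C+2R)$. Hence $K$ has diameter at most $2rf(C+2R)$ in $G$. So Corollary~\ref{Criterion} applies.
\end{proof}

\section{The Applications}\label{Applications}

\subsection{Excluding a Complete Bipartite Subgraph}

We split the edges into an $(s-1)$-degenerate graph and a graph of bounded degree. Such a splitting is implicit in the work of Ossona de Mendez, Oum and Wood \cite{OOW} on defective coloring.

\begin{proof}[Proof of Theorem~\ref{Kst}]
Order $V(G)$ by non-increasing diameter. For a vertex $z$, let $J(z)$ be the set of vertices before $z$ that are adjacent to $z$ or to a later neighbor of $z$. Their sets have diameter at least $\delta(z)$ and meet $B(x_z,2\delta(z))$. So $|J(z)|\leq b:=\lfloor q(3/\eta)^d\rfloor$ by \eqref{Volume}.

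For each vertex $v$, call the first $s-1$ of its earlier neighbors its \defn{parents}, taking all of them if there are fewer. Let $G'$ be obtained from $G$ by deleting each edge between a vertex and one of its parents. If $v$ is a later neighbor of $z$ in $G'$, then $v$ has $s-1$ parents, all in $J(z)$. Any $s$ vertices have fewer than $t$ common neighbors in $G$. So $G'$ has maximum degree at most $\Delta:=b+t\binom b{s-1}$, and satisfies \ref{II}.

By Theorem~\ref{Both} and Lemma~\ref{Ostrand}, there are sets $A_1,\dots,A_{s+d}$ that are $(1,D)$-bounded in $G'$, with each vertex in at least $s$ of them, where $D$ is independent of $G$. Color the vertices in order. Give $v$ a color $i$ such that $v\in A_i$ and no parent of $v$ has color $i$. Every monochromatic component of $G$ then lies in a component of some $G'[A_i]$, and so has at most $(\Delta+1)^D$ vertices.

For optimality, fix $c$. Let $G_1$ be a Hex example with no $d$-coloring of clustering $c$. Its maximum degree is at most a constant $\Delta_d$. For $s\geq2$, let $G_s$ be represented by one new ball containing $c$ disjoint copies of the representation of $G_{s-1}$. In a coloring of $G_s$ with clustering $c$, some copy avoids the color of the new ball. By induction, at least $s+d$ colors are used.

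Consider any $s$ vertices of $G_s$. If one lies in a copy of $G_1$, then it has degree less than $\Delta_d+s$. Otherwise two of the $s$ balls are disjoint, and their only common neighbors are the fewer than $s$ balls containing both. So $G_s$ has no $K_{s,\Delta_d+s}$ subgraph, whatever the value of $c$.
\end{proof}

\subsection{Ball Packings}

Distances in this subsection are Euclidean. A small ball can touch two much larger balls. When it does, it lies in a thin layer between them, and this layer has dimension only $d-1$.

\begin{proof}[Proof of Theorem~\ref{Packing}]
We use the following fact.
\begin{enumerate}[label=($\ast$)]
\item\label{Three} No point is within distance $0.15\rho$ of three balls of the packing that have radius at least $\rho$.
\end{enumerate}
Otherwise these balls contain three balls of radius $\rho$ whose centers are within $1.15\rho$ of that point. Two of the centers are then at distance at most $1.15\sqrt3\,\rho<2\rho$, which is impossible.

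Let $G$ be the tangency graph, and let $\rho_v$ be the radius of $v$. Call a neighbor $z$ of $v$ a \defn{parent} of $v$ if $\rho_z\geq100\rho_v$. By \ref{Three}, the ply is at most 2 and each vertex has at most two parents. Let $Z$ be the set of vertices with two parents. Let $G'$ be obtained from $G$ by deleting each edge between a vertex and one of its parents. Comparing volumes shows that $G'$ has maximum degree at most $102^d$, so $G'$ satisfies \ref{II}.

Let $uv$ be an edge of $G'[Z]$ with $\rho_u\geq\rho_v$. Applying \ref{Three} at the center of $v$, to $u$ and the two parents of $v$, gives $\rho_u<7\rho_v$. So each parent of $u$ is within $15\rho_v$ of the center of $v$, and has radius at least $100\rho_v$. By \ref{Three}, it is a parent of $v$. Hence all the vertices in a component $K$ of $G'[Z]$ have the same two parents.

An inversion takes the boundaries of these parents to parallel hyperplanes if they touch, and to concentric spheres otherwise. After scaling, the balls of $K$ become unit balls with disjoint interiors, centered on one hyperplane or one sphere. Hyperplanes and spheres in $\RR^d$ have Assouad--Nagata dimension $d-1$ \cite{LS}, and by scaling the constant $\kappa$ depends only on $d$. The cover at scale $2r$ gives a $d$-coloring of $K^r$ with clustering at most $(2\kappa r+1)^d$. Thus the class of graphs $G'[Z]$ has asymptotic dimension at most $d-1$.

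By Lemma~\ref{Ostrand}, there are sets $Z_1,\dots,Z_{d+2}\subseteq Z$ that are $(1,D_0)$-bounded in $G'$, with each vertex of $Z$ in at least three of them. By Theorem~\ref{Both} and Lemma~\ref{Ostrand}, there are sets $A_1,\dots,A_{d+2}$ that are $(D_0+2,D)$-bounded in $G'$, with each vertex in at least two of them. Here $D_0$ and $D$ depend only on $d$. On a path in $G'[A_i\cup Z_i]$, successive vertices of $A_i$ are at distance at most $D_0+2$ in $G'$. So $A_i\cup Z_i$ is $(1,D+2D_0+2)$-bounded in $G'$.

Each vertex lies in more of the sets $A_i\cup Z_i$ than it has parents. In order of non-increasing radius, give $v$ a color $i$ such that $v\in A_i\cup Z_i$ and no parent of $v$ has color $i$. Every monochromatic component lies in a component of some $G'[A_i\cup Z_i]$, and so has bounded size.

For optimality, fix $c$. Let $F$ be a long path if $d=2$, and a large triangular grid if $d=3$, so that $F$ has no $(d-1)$-coloring with clustering $c$. Represent $c$ disjoint copies of $F$ by unit balls tangent to two disjoint half-spaces $z$ and $z'$. Invert about a point on the boundary of $z$ that is in none of the unit balls. This preserves $z$ and turns $z'$ into a ball tangent to $z$. Take $c$ disjoint translates, along the boundary of $z$, of everything other than $z$. One more inversion makes $z$ a ball. In a coloring with clustering $c$, some translate avoids the color of $z$, and in that translate some copy of $F$ avoids the color of $z'$. So at least $d+2$ colors are used.
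\end{proof}

\subsection{Sphere Graphs}

As in \cite{DGHM}, we compare spheres with the maximal balls containing them, using a breadth-first layering. To avoid losing a dimension, we cut the layering only along sets of bounded diameter.

\begin{proof}[Proof of Theorem~\ref{Spheres}]
The Hex example is a sphere graph, which gives the lower bound. For the upper bound, fix $r\in\NN$ and a sphere graph $G$. We may assume that $G$ is connected and that its spheres are distinct. Let $B_v$ be the closed ball bounded by the sphere of $v$. Choose a vertex $z$ with $B_z$ maximal under inclusion, and call $h(v):=\dist_G(z,v)$ the \defn{height} of $v$.

Spheres are connected, since $d\geq2$. So if a connected subgraph avoids $N^1[y]$ and has one sphere in $B_y$, then all its spheres lie in the interior of $B_y$. In particular, if $B_v\subseteq B_y$, then a shortest path from $v$ to $z$ meets $N^1[y]$. Therefore
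\begin{equation}\label{Nested}
\dist_G(v,y)\leq h(v)-h(y)+2\qquad\text{whenever }B_v\subseteq B_y.
\end{equation}

We recursively define \defn{chambers} $(C,\ell)$, where $C$ is the vertex-set of a component of the subgraph induced by the vertices of height at least $\ell$. The first chamber is $(V(G),-2r)$. Given a chamber $(C,\ell)$, let $X_C$ be the set of vertices of $C$ whose balls are maximal among those of $C$. For $y\in X_C$ and $\ell':=h(y)+2r$, consider each component $C'$ of the subgraph induced by the vertices of height at least $\ell'$ that contains some $v\in C$ with $B_v\subseteq B_y$. Then $\ell'\geq\ell+2r$ and $C'\subsetneq C$, and all the balls of $C'$ lie in $B_y$. As $y$ varies, any two such sets $C'$ are nested or disjoint. The maximal ones give the \defn{children} $(C',\ell')$ of $(C,\ell)$. For each child, fix a corresponding vertex $y$.

Define $\pi_C:C\to X_C$ by sending each child to its vertex $y$, and each remaining vertex $v$ to any $y\in X_C$ with $B_v\subseteq B_y$. In the second case $h(v)<h(y)+2r$, since $v$ is in no child. If two balls intersect and neither contains the other, then their boundaries intersect. So $G[X_C]$ is a ball graph, and $\pi_C$ maps adjacent vertices to equal or adjacent vertices. By Theorem~\ref{Main}, $G[X_C]$ has a $(d+1)$-coloring $\psi_C$ with $(r,D)$-bounded color classes, where $D$ depends only on $d$ and $r$.

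Let $T_C:=\{v\in C:h(v)\geq\ell+r\}$. Every path of length at most $r$ starting in $T_C$ stays in $C$. The \defn{body} of the chamber is $T_C$ minus the sets $T_{C'}$ of its children. The bodies partition $V(G)$. The \defn{collar} of the chamber is $\{v\in T_C:h(v)<\ell+2r\}$, which is contained in its body. The first chamber has an empty collar. By \eqref{Nested}, each vertex $v$ in the body of $(C,\ell)$, or in the collar of one of its children, is within distance $4r+1$ of $\pi_C(v)$. In particular, every collar has diameter at most $8r+2$ in $G$.

Give each vertex $v$ in the body but not the collar of $(C,\ell)$ the color $\psi_C(\pi_C(v))$. For each child $(C',\ell')$ with vertex $y$, give its collar one color other than $\psi_C(y)$. Suppose that $v\in T_{C'}$ and $u\notin T_{C'}$ are at distance at most $r$. Then $u\in C'$, so $u$ has color $\psi_C(y)$, while $v$ is in the collar of $(C',\ell')$. So $u$ and $v$ have different colors. Hence each monochromatic component of $G^r$ lies in one body.

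Delete the collar from the body of $(C,\ell)$. The map $\pi_C$ sends each remaining monochromatic component of $G^r$ into a monochromatic component of $G[X_C]^r$. So it has diameter at most $D_1:=D+8r+2$ in $G$. After restoring the collar, the diameter is at most $2(D_1+r)+8r+2$.
\end{proof}

\section{Further Remarks}

The upper bound in Theorem~\ref{Kst} uses only two facts: $G$ has an ordering in which the sets $J(z)$ have bounded size, and the bounded-degree subgraphs of $G$ have asymptotic dimension at most $d$. Both hold with $d=2$ for graphs of bounded layered treewidth \cite{vdHW,BBEGLPS}. So the same argument gives a short proof of the $(s+2)$-color theorem of Liu and Wood \cite{LW1}.

Two questions remain. First, we do not know whether $d+2$ colors are necessary in Theorem~\ref{Packing} when $d\geq4$. Our construction would show this, given packings of unit balls in $\RR^{d-1}$ whose tangency graphs need $d$ colors for bounded clustering. Second, the proof of Theorem~\ref{Degree} gives clustering $(\Delta+1)^D$, where $D$ depends only on $d$. This is polynomial in $\Delta$, as in \cite{LW}, but the exponent is very large. It would be interesting to determine the best exponent.

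\end{document}
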